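\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\varepsilon}
\newcommand{\bt}{\boldsymbol\tau}

\begin{document}

\title{Weak Haar type and the rearrangement\\ of martingale differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wenzel proved that an operator of weak Haar type $p$ $(1\le p<2)$ has
Haar type $r$ whenever $1\le r<p$. We give a short, self-contained
proof, which needs neither transformations of the dyadic tree nor an
extrapolation theorem.

For $r=p$, the same argument bounds the Haar type constant for
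martingales of length $n$ by a multiple of $(1+\log n)^{1/p'}$. This
order is optimal, and it answers a question of Wenzel.

Both results come from one inequality involving the decreasing
rearrangement of the norms of the martingale differences.
\end{abstract}

\section{Introduction}

Let $(\e_k)$ be the Rademacher functions, $X$ a Banach space and
$1\le p<2$. Several notions of type are obtained by requiring one of
the inequalities
\begin{align}
 \Big\|\sum_{k=1}^n d_k\Big|L_p\Big\|
   &\le c\,\Big(\sum_{k=1}^n\|d_k|L_p\|^p\Big)^{1/p},\label{eq:type}\\
 \Big\|\sum_{k=1}^n d_k\Big|L_2\Big\|
   &\le c\,n^{1/p-1/2}\Big(\sum_{k=1}^n\|d_k|L_2\|^2\Big)^{1/2}
   \label{eq:weak}
\end{align}
for some class of $X$-valued sequences $(d_k)$, with $c$ independent of
$n$. The sequences $d_k=\e_kx_k$ with $x_k\in X$ give \emph{Rademacher
type} $p$ and \emph{weak Rademacher type} $p$, respectively.

\begin{theorem}[Mascioni \cite{Mas}]\label{th:mas}
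Weak Rademacher type $p$ implies Rademacher type $r$ for $1\le r<p$.
\end{theorem}

The standard argument for this will be our model. Order the vectors so
that their norms decrease, and let $m$ run through the powers of two.
By \eqref{eq:weak}, the block $m\le k<2m$ has $L_2$-norm at most
\[
 c\,m^{1/p}\|x_m\|\le c\,m^{1/p-1/r}\Big(\sum_{k=1}^n\|x_k\|^r\Big)^{1/r},
\]
and these bounds form a convergent geometric series.

Admitting all martingale difference sequences in \eqref{eq:type} and
\eqref{eq:weak} leads to \emph{martingale type} and \emph{weak
martingale type}.

\begin{theorem}[Pisier \cite{Pis}]
Weak martingale type $p$ implies martingale type $r$ for $1\le r<p$.
\end{theorem}

Between these two classes lie the differences of Walsh--Paley
martingales, which define \emph{Haar type} and \emph{weak Haar type}.
Pisier left this case open, and Wenzel settled it, for operators as
well as for spaces.

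\begin{theorem}[Wenzel {\cite[Theorems 4 and 17]{Wen}}]\label{th:wen}
Weak Haar type $p$ implies Haar type $r$ for $1\le r<p$.
\end{theorem}

Wenzel's proof has three stages. First, subsets of the dyadic tree are
compressed by repeated interchanges of intervals. Next, Pisier's
splitting of the differences according to their size gives an estimate
by the $L_\infty$-norm of $(\sum\|d_k\|^r)^{1/r}$. Finally, an
extrapolation theorem of Gei\ss{} (\cite[Theorem 16]{Wen}, see also
\cite{Gei}) replaces this norm by the $L_r$-norm. With a further
combinatorial lemma, Wenzel shows that at most a factor $1+\log n$ is
lost when $r=p$.

Later proofs come from the theory of online learning, and start from
the weaker hypothesis of an $L_1$-estimate for bounded differences.
Srebro, Sridharan and Tewari \cite[Theorem 4 and Lemma 5]{SST} obtain
the implication by extending Pisier's work to pairs of norms. Rakhlin
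and Sridharan \cite[Section 3]{RS} prove a version for classes of
functions, with the reverse H\"older principle for martingales as a key
tool.

The purpose of this paper is to prove Theorem~\ref{th:wen} in the same
way as Theorem~\ref{th:mas}. The differences of a martingale cannot be
put in decreasing order, since that order depends on the future. But
for a fixed height $s$, the differences whose norms exceed $s$ can be
counted \emph{as they occur}. We form the blocks from this count and
integrate over $s$. This yields the $L_r$-estimate directly, so there
is nothing to extrapolate. For $r=p$ it yields the factor
$(1+\log n)^{1/p'}$ asked for in \cite[Problem 2]{Wen}, which to our
knowledge is new.

The ingredients have the following sources. Lemma~\ref{lem:skip} is
Wenzel's comparison theorem, and our proof of it is an instance of
Doob's optional skipping \cite{Doob}. Reducing to martingales with few
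non-zero differences is the idea of \cite[Sublemma 3.1]{Pis} and
\cite{Wen}. The passage to level sets is familiar from interpolation of
restricted type \cite{SW}, and a weighted Cauchy--Schwarz inequality
followed by H\"older's inequality is a device much used by Garsia
\cite{Gar}. Our contribution is the decomposition \eqref{eq:decomp} and
the resulting Proposition~\ref{prop:main}. No result from these works
is assumed.

Section~\ref{sec:def} fixes the notation. The comparison lemma is
proved in Section~\ref{sec:comp} and the rearrangement inequality in
Section~\ref{sec:rearr}. Section~\ref{sec:type} deduces
Theorem~\ref{th:wen} and its local variant, and
Section~\ref{sec:final} shows that the latter is sharp.

\section{Definitions}\label{sec:def}

Throughout, $T\colon X\to Y$ is a bounded linear operator between
Banach spaces, and $1/p+1/p'=1$. We regard $\e_1,\dots,\e_n$ as
independent uniformly distributed signs and write
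$\|f|L_r\|=(\E\|f\|^r)^{1/r}$. A sequence $x_1,\dots,x_n$ of $X$-valued
random variables is \emph{predictable} if each $x_k$ is a function of
$\e_1,\dots,\e_{k-1}$.

\begin{definition}
For $1\le r\le2$, let $\bt_r(n)$ be the smallest $c\ge0$ for which
\[
 \E\Big\|\sum_{k=1}^n\e_kTx_k\Big\|^r\le c^r\,\E\sum_{k=1}^n\|x_k\|^r
\]
holds for all predictable sequences. Put $\bt(n):=\bt_2(n)$.

The operator $T$ has \emph{Haar type} $r$ if $\sup_n\bt_r(n)<\infty$.
For $1\le p<2$, it has \emph{weak Haar type} $p$ with constant $c$ if
$\bt(n)\le c\,n^{1/p-1/2}$ for every $n$.
\end{definition}

The number $\bt_r(n)$ is the ideal norm $\bt_r(T|\mathcal H(\D_1^n))$
of \cite{Wen}. Indeed, let $\chi_k^{(j)}$ be the $L_2$-normalized Haar
functions. For fixed $k$, their supports are the dyadic intervals
determined by the values of $\e_1,\dots,\e_{k-1}$, and
\[
 \sum_{j=1}^{2^{k-1}}x_k^{(j)}\chi_k^{(j)}=\e_kx_k,
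 \quad\text{where $x_k=2^{(k-1)/2}x_k^{(j)}$ on the support of $\chi_k^{(j)}$.}
\]
Thus families of Haar coefficients and predictable sequences correspond
bijectively. The notions for a space $X$ are those for its identity
map.

\section{Comparison with shorter martingales}\label{sec:comp}

Steps at which a martingale does not move need not be counted in its
length, even when their positions are random. The following statement
is \cite[Theorem 12]{Wen} in the present notation.

\begin{lemma}\label{lem:skip}
Let $y_1,\dots,y_n$ be predictable, and suppose that for every choice
of signs at most $m$ of its terms are non-zero. Then
\[
 \E\Big\|\sum_{k=1}^n\e_kTy_k\Big\|^2\le\bt(m)^2\,\E\sum_{k=1}^n\|y_k\|^2.
\]
\end{lemma}

\begin{proof}
Take independent uniform signs
$\delta_1,\dots,\delta_m,\eta_1,\dots,\eta_n$, and generate
$\e_1,\dots,\e_n$ from them in turn. Once $\e_1,\dots,\e_{k-1}$ are
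known, so is $y_k$. If $y_k=0$, put $\e_k:=\eta_k$. If $y_k$ is the
$i$-th non-zero term, put $\e_k:=\delta_i$ and $z_i:=y_k$. Any of
$z_1,\dots,z_m$ left undefined at the end is set equal to $0$. Then
\[
 \sum_{k=1}^n\e_ky_k=\sum_{i=1}^m\delta_iz_i
 \quad\text{and}\quad
 \sum_{k=1}^n\|y_k\|^2=\sum_{i=1}^m\|z_i\|^2.
\]
Each prescribed value of $(\e_1,\dots,\e_n)$ has probability $2^{-n}$,
since it amounts to prescribing $n$ distinct signs among the $\delta_i$
and $\eta_k$. So the $\e_k$ have the right distribution.

For fixed $\eta=(\eta_k)$, the vector $z_i$ depends only on
$\delta_1,\dots,\delta_{i-1}$, because it is determined before any of
$\delta_i,\dots,\delta_m$ is used. Apply the definition of $\bt(m)$ to
$\sum\delta_iz_i$ and average over $\eta$.
\end{proof}

\section{A rearrangement inequality}\label{sec:rearr}

From now on, $\sum_m$ denotes summation over the powers of two
$m=1,2,4,\dots$ that do not exceed $n$. For $1\le r<2$, put
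$c_r:=(r(2-r))^{-1/2}$.

\begin{proposition}\label{prop:main}
Let $x_1,\dots,x_n$ be predictable, and let $a_1\ge\dots\ge a_n$ be the
pointwise decreasing rearrangement of $\|x_1\|,\dots,\|x_n\|$. Then,
for $1\le r<2$,
\[
 \Big\|\sum_{k=1}^n\e_kTx_k\Big|L_r\Big\|
 \le c_r\sum_m m^{1/2}\,\bt(m)\,\|a_m|L_r\|.
\]
\end{proposition}

\begin{proof}
For $s>0$, let $N_k(s)$ be the number of indices $i\le k$ with
$\|x_i\|>s$. Define
\[
 y_k^{m,s}:=
 \begin{cases}
  x_k/\|x_k\| & \text{if $\|x_k\|>s$ and $m\le N_k(s)<2m$,}\\
  0 & \text{otherwise.}
 \end{cases}
\]
For fixed $m$ and $s$ this sequence is predictable, since $y_k^{m,s}$
is determined by $x_1,\dots,x_k$. At most $m$ of its terms are
non-zero, and all of them vanish unless $a_m>s$. Lemma~\ref{lem:skip}
therefore shows that $h_m(s):=\|\sum_k\e_kTy_k^{m,s}\|$ satisfies
\begin{equation}\label{eq:block}
 \E\,h_m(s)^2\le m\,\bt(m)^2\,\Prob(a_m>s).
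\end{equation}
For each $s<\|x_k\|$, exactly one power of two $m\le n$ satisfies
$m\le N_k(s)<2m$. Hence, pointwise,
\begin{equation}\label{eq:decomp}
 x_k=\sum_m\int_0^{a_m}y_k^{m,s}\,ds,
\end{equation}
the integrands being step functions of $s$. It follows that
\[
 \Big\|\sum_{k=1}^n\e_kTx_k\Big\|\le\sum_mH_m,
 \quad\text{where}\quad H_m:=\int_0^{a_m}h_m(s)\,ds.
\]

To estimate $H_m$, put $W_m:=\int_0^\infty s^{r-1}h_m(s)^2\,ds$.
Integration of \eqref{eq:block} and the Cauchy--Schwarz inequality
give, respectively,
\[
 \E\,W_m\le\frac{m\,\bt(m)^2}{r}\,\E\,a_m^r
 \quad\text{and}\quad
 H_m^2\le W_m\int_0^{a_m}s^{1-r}\,ds=\frac{W_m\,a_m^{2-r}}{2-r}.
\]
By H\"older's inequality with exponents $2/r$ and $2/(2-r)$,
\[
 \E\,H_m^r
 \le\Big(\frac{\E\,W_m}{2-r}\Big)^{r/2}\big(\E\,a_m^r\big)^{1-r/2}
 \le\big(c_r\,m^{1/2}\,\bt(m)\big)^r\,\E\,a_m^r.
\]
The triangle inequality in $L_r$ finishes the proof.
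\end{proof}

\section{From weak Haar type to Haar type}\label{sec:type}

Here is Theorem~\ref{th:wen} for operators, with an explicit constant.

\begin{theorem}\label{th:main}
Let $1\le r<p<2$, and let $T$ have weak Haar type $p$ with constant
$c$. Then $T$ has Haar type $r$, and
\[
 \bt_r(n)\le\frac{c\,c_r}{1-2^{1/p-1/r}}\qquad\text{for every $n$.}
\]
\end{theorem}

\begin{proof}
We have $m^{1/2}\bt(m)\le c\,m^{1/p}$ and
$m\,a_m^r\le\sum_k\|x_k\|^r$. So Proposition~\ref{prop:main} gives
\[
 \Big\|\sum_{k=1}^n\e_kTx_k\Big|L_r\Big\|
 \le c\,c_r\sum_m m^{1/p-1/r}\,\Big(\E\sum_{k=1}^n\|x_k\|^r\Big)^{1/r},
\]
and it remains to sum the geometric series.
\end{proof}

For $r=p$ the same computation produces $1+\log_2n$, which is the local
variant in \cite[Theorem 18]{Wen}. One more use of H\"older's
inequality lowers the exponent and solves \cite[Problem 2]{Wen}.

\begin{theorem}\label{th:local}
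Let $1\le p<2$, and let $T$ have weak Haar type $p$ with constant $c$.
Then
\[
 \bt_p(n)\le2^{1/p}\,c\,c_p\,(1+\log_2n)^{1/p'}\qquad\text{for every $n$.}
\]
\end{theorem}

\begin{proof}
For each power of two $m\le n$ we have
$m\,a_m^p\le2\sum_{m/2<k\le m}a_k^p$. These ranges of $k$ are disjoint,
so $\sum_m m\,a_m^p\le2\sum_k\|x_k\|^p$. As $m$ takes at most
$1+\log_2n$ values, H\"older's inequality yields
\[
 \sum_m m^{1/p}\|a_m|L_p\|
 \le(1+\log_2n)^{1/p'}\Big(2\,\E\sum_{k=1}^n\|x_k\|^p\Big)^{1/p}.
\]
Now apply Proposition~\ref{prop:main} with $r=p$.
\end{proof}

\begin{remark}
Only martingales with bounded differences were tested. Let $\varrho(m)$
be the supremum of $\|\sum_{i=1}^m\e_iTz_i|L_2\|$ over all predictable
sequences with values in the unit ball. In the proof of
Lemma~\ref{lem:skip}, the vector $z_1$ depends on $\eta$ alone, and it
vanishes exactly when all $y_k$ do. Hence \eqref{eq:block} holds with
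$\varrho(m)^2$ in place of $m\,\bt(m)^2$. Theorems~\ref{th:main}
and~\ref{th:local} therefore remain true under the hypothesis
$\varrho(m)\le c\,m^{1/p}$ for all $m$.
\end{remark}

\section{Final remarks}\label{sec:final}

Wenzel's example \cite[Section 6]{Wen} shows that the exponent $1/p'$
in Theorem~\ref{th:local} cannot be decreased. We include a
verification.

Let $1<p<2$, and define $T\colon l_1\to l_1$ on the unit vectors by
$Te_i:=i^{-1/p'}e_i$. Treating the first $n$ coordinates and the
remaining ones separately, we get
\[
 \|Tx\|_{l_1}\le\Big(\sum_{i=1}^ni^{-2/p'}\Big)^{1/2}\|x\|_{l_2}
   +n^{-1/p'}\|x\|_{l_1}.
\]
For $x=\sum_{k=1}^n\e_kx_k$ with $(x_k)$ predictable, orthogonality
gives $\E\|x\|_{l_2}^2\le\E\sum_k\|x_k\|_{l_1}^2$, while
$\|x\|_{l_1}^2\le n\sum_k\|x_k\|_{l_1}^2$. Consequently
\[
 \bt(n)\le\big((2/p-1)^{-1/2}+1\big)\,n^{1/p-1/2},
\]
so $T$ has weak Haar type $p$. On the other hand, the constant vectors
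$x_k:=k^{-1/p}e_k$ satisfy
\[
 \Big\|\sum_{k=1}^n\e_kTx_k\Big\|_{l_1}=\sum_{k=1}^n\frac1k
 =\sum_{k=1}^n\|x_k\|_{l_1}^p,
\]
whence $\bt_p(n)\ge(\log n)^{1/p'}$.

We do not know whether the same growth can occur for an identity map.
An example would also answer \cite[Problem 1]{Wen}.

\begin{problem}
For $1<p<2$, is there a Banach space of weak Haar type $p$ for which
$\bt_p(n)$ is of order $(\log n)^{1/p'}$?
\end{problem}

\end{document}
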